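\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\WFH}{WFH}
\DeclareMathOperator{\WFC}{WFC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of volume growth in the component of fibered twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

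\begin{abstract}
Kim, Kwon and Lee showed that linear growth of the wrapped Floer homology of a Lagrangian ball forces slow volume growth at least one in the component of every nonzero power of a fibered twist. We give a short proof of their theorem. The Hamiltonian flows of $n$ functions extending coordinates on the ball move it through the fibers of a local projection to $\R^n$, and the volume bound is the area formula for this projection. Neither a Lagrangian neighborhood theorem nor a Crofton inequality is used. The proof also shows that the cohomological hypothesis of the theorem can be dropped in dimensions at least four.
\end{abstract}

\section{Introduction}

A compactly supported diffeomorphism $\phi$ of a Riemannian manifold $(M,g)$ can be studied through the rate at which its iterates stretch submanifolds. On the polynomial scale this rate is the \emph{$i$-dimensional slow volume growth}
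$$
s_i(\phi)=\sup_\sigma\ \liminf_{m\to\infty}\frac{\log\mu_g(\phi^m(\sigma))}{\log m},
$$
where $\sigma$ runs over the smoothly embedded $i$-cubes in $M$ and $\mu_g$ denotes $i$-dimensional volume.

Frauenfelder and Schlenk \cite{FS05} proved that $s_n\ge1$ throughout the component of every nonzero power of the Dehn--Seidel twist on the cotangent bundle of an $n$-dimensional compact rank one symmetric space. Kim, Kwon and Lee \cite{KKL} extended this to the fibered twist $\tau$ on the completion $\hW$ of a Liouville domain with periodic Reeb flow. We reprove their main theorem. The definitions are recalled in Sections \ref{sec:floer} and \ref{sec:twist}.

\begin{theorem}[\cite{KKL}]\label{ThmA}
Let $(W^{2n},\lambda)$ be a Liouville domain with $H^1_c(W;\R)=0$ whose boundary has periodic Reeb flow, and let $L\subset W$ be an admissible Lagrangian ball for which $\WFH(L;W)$ has linear growth. If $\phi\in\symp^c(\hW)$ and $[\phi]=[\tau^k]$ in $\pi_0(\symp^c(\hW))$ for some integer $k\ne0$, then $s_n(\phi)\ge1$.
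\end{theorem}

We find a cube $\sigma$ and a constant $\kappa>0$ with $\mu_g(\phi^m(\sigma))\ge\kappa m$ for all large $m$. Both signs of $k$ are treated at once, and for $n\ge2$ the assumption on $H^1_c$ turns out to be unnecessary (Remark \ref{rem:flux}). The second theorem of \cite{KKL} follows along the way.

\begin{theorem}[\cite{KKL}]\label{ThmB}
Let $(W,\lambda)$ be as in Theorem \ref{ThmA}. If $\dim\WFH(L;W)=\infty$ for some admissible Lagrangian $L$, then $[\tau]$ has infinite order in $\pi_0(\symp^c(\hW))$.
\end{theorem}

The strategy for Theorem \ref{ThmA} is that of \cite{FS05}. Floer homology forces $\phi^m(L)$ to meet each member of a family of Lagrangians many times, and averaging over the family bounds the volume from below. Most of the work in \cite{KKL} concerns this family. It is constructed from a Legendrian neighborhood theorem at $\p L$, a compatible Lagrangian neighborhood theorem, and Moser's argument. Its members have different boundaries, so their Floer homologies must be compared across a motion at infinity. Non-transverse intersections are then handled by approximating $\phi$.

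Another way to average goes back to Arnold \cite{Arn}. One perturbs by a family of flows with many parameters and integrates over the fibers of the evaluation map. Seidel \cite[Lecture 5]{Sei} used this to bound ranks of Floer homology; see also \cite{Li}. The method was developed into the Lagrangian tomographs and Crofton inequality of \c{C}ineli, Ginzburg and G\"urel \cite[Lemmas 5.3 and 5.6]{CGG}. Bae and Lee \cite[Section 3]{BL} construct compactly supported tomographs, inside a Weinstein neighborhood, for pairs of Lagrangians that are disjoint at infinity.

From these works we borrow the perturbation by compactly supported flows and the use of a pair that is disjoint at infinity. The simplification is that for a ball exactly $n$ flows suffice, and their evaluation map is then already a chart. There is no normal form to construct and no fiber to integrate over. Nothing moves at infinity, and transversality comes from Sard's theorem. The resulting Lemma \ref{lem:slice} is the equidimensional case of the inequalities just cited, and we prove it directly. With it, Theorem \ref{ThmA} reduces to the single chain of inequalities \eqref{eq:chain}. No result of \cite{KKL} is used.

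\section{Floer theory}\label{sec:floer}

This section contains only standard material; see \cite[Section 3]{AS} and \cite[Section 4]{Rit}. Coefficients are in $\Z_2$, and gradings play no role.

\subsection{Wrapped Floer homology}

Let $(W,\lambda)$ be a Liouville domain with contact form $\alpha=\lambda|_{\p W}$ and Reeb flow $Fl^R_t$. Its completion is $\hW=W\cup([1,\infty)\times\p W)$, with $\lambda=r\alpha$ on the end and $\omega=d\lambda$. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$.

A Lagrangian $L\subset W$ is \emph{admissible} if $\lambda|_L=df$ is exact, $L$ meets $\p W$ transversally in the Legendrian $\p L$, and the Liouville vector field is tangent to $L$ near $\p L$. We put $\hL=L\cup([1,\infty)\times\p L)$. The primitive $f$ is locally constant on the end of $\hL$. If $L$ is a ball, then $\hL$ is a properly embedded copy of $\R^n$. The lengths of Reeb chords of $\p L$ form the closed set
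$$
\Spec=\{t>0 \mid Fl^R_t(\p L)\cap\p L\ne\emptyset\}.
$$

A possibly time-dependent Hamiltonian $H$ has \emph{slope} $c$ if $H=cr+\mathrm{const}$ outside a compact set. We always take $c>0$ and $c\notin\Spec$. We call $H$ \emph{nondegenerate} if $Fl^{X_H}_1(\hL)$ is transverse to $\hL$. In that case the Floer complex $\WFC(L;H)$, with homology $\WFH(L;H)$, is generated by the time-one chords of $X_H$ with endpoints on $\hL$. One may keep only the contractible chords, as in \cite{KKL}; everything below holds for both versions. The complex is filtered by the action
$$
\mathcal{A}_H(x)=f(x(1))-f(x(0))-\int_0^1x^*\lambda-\int_0^1H_t(x(t))\,dt .
$$
As usual, $\WFH^{<c}(L;W)$ is the direct limit of the groups $\WFH^{<c}(L;H)$ over the Hamiltonians $H$ that are negative on $W$, and $\WFH(L;W)$ is the unfiltered limit. We say that $\WFH(L;W)$ has \emph{linear growth} if
$$
\liminf_{c\to\infty}\frac{\dim\WFH^{<c}(L;W)}{c}>0 .
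$$

\subsection{Properties of wrapped Floer homology}

We use the following two facts from the construction.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Nondegenerate Hamiltonians of the same slope $c$ have isomorphic groups $\WFH(L;H)$, by continuation maps \cite[Sections 3 and 4]{Rit}. We write $w(c)$ for their common dimension. Chords correspond to intersection points, so every such $H$ satisfies
$$
\#\big(\hL\cap Fl_1^{X_H}(\hL)\big)\ge w(c).
$$
\item\label{F2} Suppose that near a level $\{r=r_0\}$ of the end, $H$ is a linear function of $r$ and the almost complex structure is of contact type. Then a Floer strip joining two chords below this level does not rise above it \cite[Lemma 7.2]{AS}, \cite[Appendix D]{Rit}.
\end{enumerate}

It is well known that filtering by action amounts to filtering by slope; compare Viterbo \cite{Vit} for closed orbits. For completeness we recall the argument for the inequality we need.

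\begin{Lem}\label{lem:slope}
Let $L$ be an admissible Lagrangian ball and let $c>0$ lie outside $\Spec$. If $n\ge2$, then $\dim\WFH^{<c}(L;W)\le w(c)$. If $n=1$ and the Reeb flow is periodic, this holds up to an additive constant independent of $c$.
\end{Lem}

\begin{proof}
Consider functions equal to $-1/j$ on $W$ and to a convex, strictly increasing function $h_j(r)$ on the end. We require that $h_j$ be linear for $r\ge1+1/j$, with slopes tending to infinity, and that $h_j'\equiv c$ near some level $r_j$. Small nondegenerate perturbations, supported near the chords, give a cofinal sequence $H_j$.

Before the perturbation, the chords in $W$ have action $1/j$. A chord $x$ on a level $r>1$ comes from a Reeb chord of length $T=h_j'(r)$, and its action is $rT-h_j(r)+f(x(1))-f(x(0))$. By convexity,
$$
T<rT-h_j(r)\le T+(T+1)/j .
$$
For $n\ge2$ the terms involving $f$ cancel, because $\p L$ is connected. Hence for large $j$ the chords of $H_j$ with action less than $c$ are exactly those below the level $r_j$. Let $G_j$ agree with $H_j$ up to this level and continue linearly with slope $c$. By \ref{F2}, the complexes $\WFC^{<c}(L;H_j)$ and $\WFC(L;G_j)$ coincide. So $\WFH^{<c}(L;W)$ is a direct limit of spaces of dimension $w(c)$, and its dimension is at most $w(c)$.

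For $n=1$ the terms involving $f$ are only bounded. Take $h_j''>0$ on the levels carrying chords, so that each Reeb chord gives at most one generator. The bases of the two complexes then differ only in chords whose length is within a fixed distance of $c$. The number of these is bounded independently of $c$, since $\p L$ is finite and the flow is periodic. By \ref{F2} the matrices of the two differentials agree on the common generators. The dimensions of the homologies therefore differ by a bounded amount.
\end{proof}

\section{Fibered twists}\label{sec:twist}

From now on the Reeb flow is periodic. Rescaling $\lambda$, which does not affect linear growth, we assume that its period is $1$. Let $H_\tau$ be a function on $\hW$ that vanishes on the part of $W$ outside a collar of $\p W$, depends only on $r$ elsewhere, and equals $r+\mathrm{const}$ for $r\ge1$. Write $\tau^t$, $t\in\R$, for its Hamiltonian flow. This flow preserves $W$, and
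\begin{equation}\label{eq:end}
\tau^t(r,x)=(r,Fl^R_{-t}(x))\qquad\text{for } r\ge1 .
\end{equation}
Thus $\tau=\tau^1$ has compact support. It is called a \emph{fibered twist}.

The Reeb vector field is nowhere tangent to the compact Legendrian $\p L$. We can therefore fix $\epsilon\in(0,\frac12)$ such that $Fl^R_\epsilon(\p L)$ is disjoint from $\p L$. By periodicity,
\begin{equation}\label{eq:eps}
|l+\epsilon|\notin\Spec\qquad\text{for every } l\in\Z .
\end{equation}

Let $\ham^c(\hW)$ be the group of time-one maps of compactly supported Hamiltonians. It is a normal subgroup of the group of all symplectomorphisms of $\hW$. The hypothesis $H^1_c(W;\R)=0$ says that every closed compactly supported $1$-form on $\hW$ has a compactly supported primitive. Applied to the forms $\iota_{Y_t}\omega$, where $Y_t$ generates a compactly supported symplectic isotopy, it shows that $\ham^c(\hW)$ is the identity component of $\symp^c(\hW)$. Consequently,
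\begin{equation}\label{eq:ham}
[\phi]=[\tau^k]\quad\Longrightarrow\quad\phi^m\tau^{-mk}\in\ham^c(\hW)\ \text{ for all } m\ge 1 .
\end{equation}

\section{Proof of the main theorems}

\subsection{Theorem \ref{ThmA}}

We compare Floer homology with volume through the usual geometric intersection number.

\begin{Def}
For $n$-dimensional submanifolds $S,S'\subset\hW$ without boundary, set
$$
I(S,S')=\inf\big\{\#(S\cap\psi(S'))\ \big|\ \psi\in\ham^c(\hW),\ S\pitchfork\psi(S')\big\}\in[0,\infty].
$$
\end{Def}

Since $\ham^c(\hW)$ is a normal subgroup, we have
\begin{equation}\label{eq:inv}
I(S,S')=I(S',S)=I(\psi(S),S')=I(\chi(S),\chi(S'))
\end{equation}
for every $\psi\in\ham^c(\hW)$ and every symplectomorphism $\chi$ of $\hW$. The first lemma bounds $I$ from below.

\begin{Lem}\label{lem:floer}
If $L$ is admissible, $t\ne0$ and $|t|\notin\Spec$, then $I(\tau^t(\hL),\hL)\ge w(|t|)$.
\end{Lem}

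\begin{proof}
Put $c=|t|$. By \eqref{eq:inv}, the left-hand side equals $I(\hL,\tau^c(\hL))$ for either sign of $t$. Let $\psi_s$ be the flow of a compactly supported Hamiltonian $F_s$, and suppose that $\hL\pitchfork\psi_1\tau^c(\hL)$. The isotopy $\psi_s\tau^{cs}$ is generated by $F_s+cH_\tau\circ\psi_s^{-1}$, which is a nondegenerate Hamiltonian of slope $c$. Now apply \ref{F1}.
\end{proof}

The second lemma bounds $I$ from above. Fix any Riemannian metric $g$ on $\hW$.

\begin{Lem}\label{lem:slice}
Let $\Lambda\subset\hW$ be a properly embedded Lagrangian diffeomorphic to $\R^n$, and let $A\subset\hW$ be a closed set such that $A\cap\Lambda$ is compact. Then there are a compact set $K\subset\hW$ and a constant $C>0$ such that
$$
I(S,\Lambda)\le C\,\mu_g(S\cap K)
$$
for every $n$-dimensional submanifold $S\subset A$ without boundary.
\end{Lem}

\begin{proof}
Identify $\Lambda$ with $\R^n$ and take a bounded open ball $U\subset\Lambda$ containing $A\cap\Lambda$. Choose compactly supported functions $q_1,\dots,q_n$ on $\hW$ that restrict to the coordinate functions near $\overline U$ in $\Lambda$. For $a\in\R^n$, let $\psi_a\in\ham^c(\hW)$ be the time-one map of $\sum_ia_iq_i$, and define
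$$
E:\Lambda\times\R^n\longrightarrow\hW,\qquad E(x,a)=\psi_a(x).
$$
At a point $(x,0)$ with $x\in\overline U$ we have $dE(v,b)=v+\sum_ib_iX_{q_i}(x)$. Since $\Lambda$ is Lagrangian,
$$
\omega\big(dE(v,b),\,\cdot\,\big)\big|_{T_x\Lambda}=\sum_ib_i\,dq_i|_{T_x\Lambda}.
$$
So $dE(v,b)=0$ implies $b=0$, and then $v=0$. Thus $dE$ is invertible along the compact set $\overline U\times\{0\}$, on which $E$ is injective. By the inverse function theorem and compactness, $E$ is an open embedding on a neighborhood of $\overline U\times\overline B$ for a small open ball $B\subset\R^n$ around $0$.

The closed set $\Lambda\setminus U$ is disjoint from $A$, and the maps $\psi_a$ are supported in a fixed compact set and tend to the identity as $a\to0$. After shrinking $B$ we therefore have
\begin{equation}\label{eq:miss}
\psi_a(\Lambda\setminus U)\cap A=\emptyset\qquad\text{for all } a\in B .
\end{equation}

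Put $V=E(U\times B)$ and $K=\overline V$, and let $p:V\to B$ be the second component of $E^{-1}$. This is a submersion with fibers $\psi_a(U)$. It extends smoothly to a neighborhood of the compact set $K$, so $\|dp\|\le D$ for some $D>0$.

Now let $S\subset A$. By \eqref{eq:miss}, the set $S\cap\psi_a(\Lambda)$ is the fiber of $p|_{S\cap V}$ over $a\in B$. The intersection is transverse exactly when $a$ is a regular value of this map, which by Sard's theorem is the case for almost every $a$. The area formula for the map $p|_{S\cap V}$ between $n$-manifolds gives
$$
I(S,\Lambda)\cdot\mathrm{vol}(B)\le\int_B\#\big(S\cap p^{-1}(a)\big)\,da=\int_{S\cap V}\big|\det d(p|_{S\cap V})\big|\,d\mu_g\le D^n\mu_g(S\cap K).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take
$$
\Lambda=\tau^{-\epsilon}(\hL),\qquad A=\hL\cup\supp\phi .
$$
By \eqref{eq:end} and the choice of $\epsilon$ we have $\Lambda\cap\hL\subset W$, so $A\cap\Lambda$ is compact. Let $K$ and $C$ be given by Lemma \ref{lem:slice}. Since $\hL\cong\R^n$, there is an embedded cube $\sigma\subset\hL$ containing the compact set $\hL\cap(K\cup\supp\phi)$.

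Every set containing $\supp\phi$ is invariant under $\phi$. Hence $\phi^m(\hL)\subset A$ and $\phi^m(\hL)\cap K\subset\phi^m(\sigma)$. For every $m\ge1$ we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
C\,\mu_g(\phi^m(\sigma))&\ge I\big(\phi^m(\hL),\tau^{-\epsilon}(\hL)\big)&&\text{by Lemma \ref{lem:slice}}\\
&=I\big(\tau^{mk}(\hL),\tau^{-\epsilon}(\hL)\big)&&\text{by \eqref{eq:ham} and \eqref{eq:inv}}\\
&=I\big(\tau^{mk+\epsilon}(\hL),\hL\big)&&\text{by \eqref{eq:inv}}\\
&\ge w(|mk+\epsilon|)&&\text{by \eqref{eq:eps} and Lemma \ref{lem:floer}.}
\end{aligned}
\end{equation}
Linear growth and Lemma \ref{lem:slope} provide $\beta>0$ with $w(c)\ge\beta c$ for all large $c\notin\Spec$. As $|mk+\epsilon|\ge m/2$, it follows that $\mu_g(\phi^m(\sigma))\ge\beta m/(2C)$ for all large $m$. Therefore $s_n(\phi)\ge1$.
\end{proof}

\begin{Rem}\label{rem:flux}
For $n\ge2$, Theorem \ref{ThmA} holds without the assumption $H^1_c(W;\R)=0$. It entered only in the second line of \eqref{eq:chain}, where it suffices that some element of $\ham^c(\hW)$ carries $N=\tau^{mk}(\hL)$ to $\phi^m(\hL)$.

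To find such an element, let $\chi_t$ be a compactly supported symplectic isotopy from $\id$ to $\phi^m\tau^{-mk}$, generated by $Y_t$. The $1$-forms $\chi_t^*(\iota_{Y_t}\omega)|_N$ are closed and compactly supported on $N\cong\R^n$. Since $n\ge2$, they have compactly supported primitives. Extend these to a smooth family of compactly supported functions $F_t$ on $\hW$, and put $G_t=F_t\circ\chi_t^{-1}$. The vector field $Y_t-X_{G_t}$ is $\omega$-orthogonal to the Lagrangian $\chi_t(N)$, hence tangent to it. So the time-one map of $G_t$ carries $N$ to $\chi_1(N)=\phi^m(\hL)$.
\end{Rem}

\subsection{Theorem \ref{ThmB}}

Here the argument is essentially that of \cite{KKL}, expressed in terms of $I$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that $[\tau^k]=[\id]$ for some $k\ge1$. Then $\tau^{mk}\in\ham^c(\hW)$ for all $m\ge1$. Lemma \ref{lem:floer} and \eqref{eq:inv} give
$$
w(mk+\epsilon)\le I\big(\tau^{mk+\epsilon}(\hL),\hL\big)=I\big(\tau^{\epsilon}(\hL),\hL\big).
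$$
The right-hand side is finite, because $\tau^\epsilon(\hL)\cap\hL$ is compact and a small compactly supported Hamiltonian perturbation makes the intersection transverse. Using a cofinal sequence of Hamiltonians with slopes $mk+\epsilon$, we see that $\WFH(L;W)$ is a direct limit of spaces of uniformly bounded dimension. It is therefore finite dimensional, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem{Arn} V.~I.~Arnold, \emph{Dynamics of complexity of intersections}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{21} (1990), 1--10.

\bibitem{BL} H.~Bae and S.~Lee, \emph{A comparison of categorical and topological entropies on Weinstein manifolds}, arXiv:2208.14597.

\bibitem{CGG} E.~\c{C}ineli, V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective}, arXiv:2111.03983.

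\bibitem{FS05} U.~Frauenfelder and F.~Schlenk, \emph{Volume growth in the component of the Dehn--Seidel twist}, Geom. Funct. Anal. \textbf{15} (2005), 809--838.

\bibitem{KKL} J.~Kim, M.~Kwon and J.~Lee, \emph{Volume growth in the component of fibered twists}, Commun. Contemp. Math. \textbf{20} (2018), no.~8, 1850014. We refer to the preprint version, arXiv:1710.08348.

\bibitem{Li} Y.~Li, \emph{Quantitative Thomas--Yau uniqueness}, arXiv:2207.08047.

\bibitem{Rit} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem{Sei} P.~Seidel, \emph{Lectures on categorical dynamics and symplectic topology}, lecture notes, MIT.

\bibitem{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\end{thebibliography}

\end{document}
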